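# Parametric Representation, Domain of Analyticity and Sharp Bounds for the Multisoliton Solutions of the Camassa–Holm Equation and Their Limits

Claude

*Autonomous unpublished manuscript*

Matsuno's parametric representation of the $N$-soliton solution of the Camassa–Holm equation is extended to all bounded limits of multisolitons. The two determinants become Fredholm determinants that depend on a positive measure. The representation is then inverted in a complex domain. Every $N$-soliton solution turns out to be holomorphic, in the physical coordinate and at all times, in the full strip of analyticity of its fastest soliton. The large time asymptotics show that this strip is optimal for every choice of parameters. The fastest soliton also has the largest amplitude, slope and second derivative, and the largest $n$th derivative for all $n$ beyond a threshold independent of $N$.

## §1. Introduction

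This paper concerns the multisoliton solutions of the Camassa–Holm (CH) equation$^{1)}$
$$u_t+2\kappa^2u_x-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad \kappa>0. \tag{1}$$
Following work of Parker$^{2)}$ and others, Matsuno$^{3)}$ expressed the general $N$-soliton solution in the form $u=u(y,t)$, $x=x(y,t)$ by means of two $N\times N$ determinants. Two questions are left open by this formula. What does it become as $N\to\infty$? How regular is $u$ as a function of $x$, once $y$ has been eliminated?

For the Korteweg–de Vries (KdV) equation, the first question was answered by Marchenko,$^{4)}$ who parametrized the limits of multisolitons by measures; see also Kotani$^{5)}$ and Hur, McBride and Remling.$^{6)}$ For the CH equation, the algebro-geometric solutions are known.$^{7)}$ Johnson and Zampogni$^{8)}$ obtained solutions with generalized reflectionless data as their limits. Soliton gases have recently been constructed from Riemann–Hilbert problems, as limits of $N$-soliton solutions with regularly distributed parameters.$^{9)}$

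Less is known about the second question. The KdV theory gives a strip of analyticity for the associated Schrödinger potential in the variable $y$,$^{6)}$ but the passage from $y$ to $x$ creates branch points. General energy methods give lower bounds on the radius of analyticity in $x$ which decay in time.$^{10)}$

We answer both questions. To our knowledge, the optimal domain of analyticity and the extremal property of the fastest soliton have not been obtained before, even for finite $N$. In §2, we recall the coordinate transformation and Matsuno's formula. In §3, we state the main result and prove the extended representation. The inverse mapping is continued to complex arguments in §4, and the sharp bounds are derived in §5. In §6, the large time behavior is used to show that the domain is optimal. Some open problems are listed in §7.

## §2. Associated CH equation

For a positive function $\rho$, equation (1) follows from the pair
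$$\kappa^2\rho^2=u-u_{xx}+\kappa^2,\qquad \rho_t+(u\rho)_x=0. \tag{2}$$
The second relation permits the change of variable $dy=\rho\,dx-u\rho\,dt$, whose inverse satisfies
$$x_y=1/\rho,\qquad x_t=u. \tag{3}$$
Our $y$ and $\rho$ are the quantities $y/\kappa$ and $r/\kappa$ of ref. 3). Conversely, let $x(y,t)$ be smooth and an increasing diffeomorphism in $y$, and define $\rho,u$ by (3). The second relation in (2) is then automatic, so only the first has to be checked.

We use the notation
$$c(k)=\frac{2\kappa^2}{1-k^2},\quad b(k)=\pi\Big(\frac1k-1\Big),\quad \xi(k)=k\,(y-c(k)t),\quad \varphi_s(k)=\ln\frac{s+k}{s-k},\quad \varphi=\varphi_1 .$$
For $1>a_1>\dots>a_N>0$, let $\Gamma$ be the positive definite Cauchy matrix with entries $2\sqrt{a_ia_j}/(a_i+a_j)$. Put
$$F(z)=\det\big(I+\mathrm{diag}(e^{z_j})\,\Gamma\big)=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}e^{z_j}\prod_{\substack{i<j\\ i,j\in J}}\Big(\frac{a_i-a_j}{a_i+a_j}\Big)^2. \tag{4}$$
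For a function $h$, we write $z+h$ for the vector with components $z_j+h(a_j)$. After a constant shift of the phases, Matsuno's solution with $\kappa k_j=a_j$ reads
$$x=y-L,\qquad u=-L_t,\qquad L=\ln\frac{F(z+\varphi)}{F(z-\varphi)}+\text{const},\qquad z_j=\xi(a_j)+\theta_j. \tag{5}$$
The $\theta_j$ are real, and the speeds are $c(a_j)$. We choose the origin of $y$ so that $L(0,0)=0$.

The profile $U(x)$ of the single soliton with parameter $a$ is given by
$$x=\frac za-\varphi(\lambda),\qquad U=c(a)-c(\lambda),\qquad \lambda=a\tanh\frac z2 . \tag{6}$$
Here $dx/dz=(1-a^2)/(a(1-\lambda^2))$. As $z$ runs from $0$ to $i\pi$, the point $x$ runs along the imaginary axis from $0$ to $ib(a)$. At $z=i\pi$, the function $x-ib(a)$ has a triple zero and $U-c(a)$ has a double zero. Thus $U$ has branch points of exponent $2/3$ at $\pm ib(a)$.

## §3. Parametric representation for an arbitrary measure

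Fix $0<a<1$, and write $c=c(a)$ and $b=b(a)$. Let $\mathcal M_a$ be Marchenko's set$^{4,6)}$ of positive measures $\sigma$ on $(-a,a)$ with
$$\int\frac{d\sigma(\lambda)}{a^2-\lambda^2}\le1 . \tag{7}$$
On $L^2(\sigma)$, let $T_0$ be multiplication by $\lambda$, let $e_0$ be the constant function $1$, and put
$$K=(T_0^2+e_0e_0^{\top})^{1/2}.$$
Condition (7) is equivalent to $\|K\|\le a$. For $h$ odd and holomorphic in the unit disc, define the Fredholm determinant
$$\Delta(h)=\det\Big[\Big(\cosh\frac{h(K)}2+\frac{\sinh (h(K)/2)}{K}\,T_0\Big)e^{-h(T_0)/2}\Big]. \tag{8}$$
Finite determinants of this type were used for the KdV equation by Ikeda and Taniguchi.$^{11)}$ Set
$$f=\Delta(\xi),\qquad f_1=\Delta(\xi+\varphi),\qquad f_2=\Delta(\xi-\varphi),$$
$$L=\ln\frac{f_1}{f_2},\qquad x=y-L(y,t),\qquad u=-L_t(y,t). \tag{9}$$

Our main result consists of the following four statements.

**(I) Representation.** *For every $\sigma\in\mathcal M_a$, formula (9) defines a global real-analytic solution $u_\sigma$ of (1). The measures with $N$ atoms give exactly the $N$-soliton solutions with speeds at most $c$. The map $\sigma\mapsto u_\sigma$ is injective, and it takes weak convergence to locally uniform convergence of all derivatives. As $a$ ranges over $(0,1)$, the $u_\sigma$ are precisely the locally uniform limits of uniformly bounded sequences of multisoliton solutions.*

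**(II) Inversion.** *Let $\Sigma=[0,a]$. For an $N$-soliton solution one may take $\Sigma=\{0,a_1,\dots,a_N\}$ instead. Put*
$$\beta(k)=\frac{\operatorname{Im}x-c(k)\operatorname{Im}t}{b(k)},\quad\beta(0)=0,\qquad \Omega=\Big\{(x,t)\in\mathbb C^2:\ \max_\Sigma\beta-\min_\Sigma\beta<1\Big\}.$$
*The iteration $y^{(0)}=x$, $y^{(n+1)}=x+L(y^{(n)},t)$ converges geometrically in $\Omega$ to the inverse $y(x,t)$ of (9), and $u$ is holomorphic in $\Omega$. In particular, for real $x,t$ and $|\eta|<b$, the value $u(x+i\eta,t)$ is defined, and*
$$|u(x+i\eta,t)|\le\frac{u(x,t)}{\cos^2(\pi\eta/2b)} . \tag{10}$$

**(III) Sharp bounds.** *At all real points,*
$$0\le u\le c-2\kappa^2,\qquad u_x^2\le u^2\,\frac{c-2\kappa^2-u}{c-u}. \tag{11}$$
*There is an integer $n_0$, depending only on $a$, such that for every $\sigma\in\mathcal M_a$,*
$$\sup_{x,t}|\partial_x^nu|\le\sup_x|U^{(n)}|\qquad\text{for } n=0,1,2\text{ and for all } n\ge n_0 . \tag{12}$$

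**(IV) Optimality.** *Let $u$ be any $N$-soliton solution. If $u$ is holomorphic in a tube $\mathbb R^2+iB$, where $B$ is open, convex and contains $0$, then $|\beta(a_j)|<1$ in that tube for every $j$. The half-width of the largest strip of analyticity of $u(\cdot,t)$ tends to $b(a_1)$ as $t\to\pm\infty$.*

For an $N$-soliton solution we may take $a=a_1$, so that $U$ is its fastest soliton. By (IV), the domain $\Omega$ is exact in every direction $(\operatorname{Im}x,\operatorname{Im}t)$ in which the $\beta(a_j)$ have a common sign. These directions include the $x$ axis and the $t$ axis.

We prove (I) first for finitely many atoms and then pass to the limit.

### Measures with $N$ atoms

The vector $e_0$ is cyclic for $T_0$. We claim that $K\pm T_0>0$. Since $K^2\ge T_0^2$, we have $K\ge|T_0|$. If $Kw=\pm T_0w$, then comparison of norms gives $e_0^\top w=0$, and hence $K^2w=T_0^2w$. The kernel of $K\mp T_0$ is therefore invariant under $T_0$ and orthogonal to $e_0$, so it is trivial.

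Put $M=(K-T_0)^{-1}$, $W=M-(2K)^{-1}$ and $v=Me_0$. Then $W>0$, and
$$KW+WK=M(K^2-T_0^2)M=vv^\top. \tag{13}$$
In an eigenbasis of $K$, with eigenvalues $a_j$, this says $W_{ij}=v_iv_j/(a_i+a_j)$. As $W>0$, the $a_j$ are distinct and the $v_j$ are nonzero. We may therefore write $v_j=e^{\theta_j/2}$.

The first factor in (8) equals $(2K)^{-1}e^{-h(K)/2}\big(I+2Ke^{h(K)}W\big)M^{-1}$. Hence
$$\Delta(h)=e^{-\frac12\operatorname{tr}(h(K)+h(T_0))}\,\frac{F(\theta+h)}{F(\theta)}, \tag{14}$$
and (9) reduces to (5).

The construction can be reversed. Given $K=\mathrm{diag}(a_j)$ and real $z$, put $v_j=e^{z_j/2}$, define $W$ by the Cauchy formula above, and set
$$M=W+(2K)^{-1},\qquad T=K-M^{-1},\qquad e=M^{-1}v .$$
Then $-K<T<K$, and the computation in (13) gives $K^2=T^2+ee^\top$. An eigenvector of $T$ orthogonal to $e$ would be annihilated by $K-T$ or by $K+T$. So $e$ is cyclic, and its spectral measure has $N$ atoms. Taking $z=\theta$ shows that every solution (5) occurs.

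### Evolution of $T$

From now on $T$ and $e$ depend on $(y,t)$ through $z=\theta+\xi$. They are defined for complex $(y,t)$ whenever $F(z)\ne0$. Since $2KW=(K+T)M$, we have
$$F(z)=\frac{\det 2K}{\det(K-T)},\qquad F(z)\det(s+T)=\det\big(s-K+(s+K)\,\mathrm{diag}(e^{z_j})\,\Gamma\big). \tag{15}$$
For $|s|>a$, the last determinant equals $\det(s-K)\,F(z+\varphi_s)$.

Differentiating $W$, and using $dT=M^{-1}\,dW\,M^{-1}$ and $e=(K-T)v$, we obtain
$$T_y=\tfrac12ee^\top,\qquad e_y=-\tfrac12Te,\qquad T_t=-\tfrac12\big(K^2c(K)-Tc(K)T\big). \tag{16}$$
It follows from (14)–(16) that
$$L=\operatorname{tr}\big(\varphi(T)-\varphi(T_0)\big),\qquad (\ln f)_y=\tfrac12\operatorname{tr}(T-T_0),\qquad (\ln f)_{yy}=\tfrac14e^\top e. \tag{17}$$

Let $g=(1-T^2)^{-1}e$. Then
$$\frac1\rho=x_y=1-e^\top g=\frac{\det(1-K^2)}{\det(1-T^2)}=\frac{f^2}{f_1f_2}. \tag{18}$$
At real points, the spectral measure of $(T,e)$ satisfies (7). Since $(1-\lambda^2)^{-1}\le a^2(a^2-\lambda^2)^{-1}$, this gives
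$$1-a^2\le x_y\le1. \tag{19}$$

Next, $(1-K^2)^{-1}=(1-T^2)^{-1}+\rho gg^\top$, so that $(1-K^2)^{-1}e=\rho g$. Put $q=\sqrt{2\kappa^2\rho}\;g$. By (16) and (17),
$$u=\operatorname{tr}\big[(1-T^2)^{-1}(K^2-T^2)c(K)\big]=q^\top q .$$
Moreover, $\rho_y/\rho=-g^\top Te$ and $(\rho g)_y=-\frac12\big(Tg+\rho\,(g^\top Te)\,g\big)$. With $\partial_x=\rho\,\partial_y$, these relations become
$$q_x=-\tfrac12Tq,\qquad T_x=\frac{1}{4\kappa^2}(1-T^2)qq^\top(1-T^2).$$

Let $\nu$ be the spectral measure of $(T,q)$, with moments $\nu_n=q^\top T^nq$. Then
$$\nu_0=u,\qquad \nu_0-\nu_2=2\kappa^2(\rho-1), \tag{20}$$
$$\partial_x\nu_n=-\nu_{n+1}+\frac1{4\kappa^2}\sum_{i+j=n-1}(\nu_i-\nu_{i+2})(\nu_j-\nu_{j+2}). \tag{21}$$
In particular,
$$u_x=-\nu_1,\qquad u_{xx}=\nu_2-\kappa^2(\rho-1)^2. \tag{22}$$
Equations (20) and (22) give the first relation in (2). This proves, independently of ref. 3), that (5) solves (1).

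### Passage to the limit

Condition (7) is equivalent to
$$\int\lambda^2p^2\,d\sigma+\Big(\int p\,d\sigma\Big)^2\le a^2\int p^2\,d\sigma$$
for all real polynomials $p$. Hence $\mathcal M_a$ is weakly compact. If $P$ projects onto the polynomials of degree less than $N$, then $(PT_0P)^2\le PT_0^2P$. The Gaussian quadratures of $\sigma$ therefore belong to $\mathcal M_a$, and the finitely supported measures are dense.

We now show that $\Delta(h)$ is well defined and continuous in $\sigma$. The functions $\cosh(h/2)$ and $\sinh(h/2)/k$ are holomorphic in $k^2$. The first factor in (8) thus differs from $e^{h(T_0)/2}$ by Cauchy integrals of the rank-one operators
$$(w-K^2)^{-1}e_0e_0^\top(w-T_0^2)^{-1},\qquad |w|=\tfrac12(1+a^2),$$
one of them multiplied on the right by $T_0$. So $\Delta(h)$ exists. It is holomorphic in $h$ and under small perturbations of $T_0$ and $e_0$, with local bounds that are uniform on $\mathcal M_a$.

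Let $\sigma_l\to\sigma$. Represent each $T_0$ as a Jacobi matrix on $\ell^2$, padded with zeros if necessary, with $e_0$ a nonnegative multiple of the first basis vector. Along a subsequence these matrices converge strongly, and the limit pair has spectral measure $\sigma$. The rank-one operators above then converge in trace norm, so the determinants converge. The orthogonal complement of the cyclic subspace contributes the factor $1$, because $K^2=T_0^2$ there. The limit is therefore the determinant belonging to $\sigma$, whatever the subsequence. Consequently $f,f_1,f_2$ converge locally uniformly on $\mathbb C^2$.

To exclude zeros of the limits, we use the following property of $F$, which is also the key to §4.

*Sector property. Suppose that $0$ and all $\operatorname{Im}z_j$ lie in an interval $[\gamma_-,\gamma_+]$ of length less than $\pi$. Then $F(z)\ne0$, and for every $s>a_1$,*
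$$\gamma_-\le\operatorname{Im}\ln\frac{F(z+\varphi_s)}{F(z-\varphi_s)}\le\gamma_+ . \tag{23}$$

The first assertion is a complex form of the usual positivity argument of inverse scattering theory. If $F(z)=0$, a null vector $w$ gives
$$\bar w^\top\Gamma w+\sum_je^{-z_j}|w_j|^2=0.$$
This is impossible, since the first term is positive and all the terms lie in a sector of opening less than $\pi$.

For (23), adjoin a parameter $a_0=s$ with phase $z_0$. By (4), the enlarged determinant at $(z_0,z+\varphi_s)$ equals
$$F(z+\varphi_s)+e^{z_0}F(z-\varphi_s).$$
By the first assertion, it does not vanish when $\gamma_+-\pi<\operatorname{Im}z_0<\gamma_-+\pi$. Hence the argument of the ratio in (23) avoids $(\gamma_+,\gamma_-+2\pi)$ modulo $2\pi$. Continuation from real $z$ proves (23).

By Hurwitz's theorem, for every $\sigma\in\mathcal M_a$ the functions $f,f_1,f_2$ have no zeros in the convex set where $\operatorname{Im}\xi(\Sigma)$ has diameter less than $\pi$. They cannot vanish identically, since $f=1$ and $f_1=f_2\ge1$ at the origin. In this set, (23) gives
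$$\min_\Sigma\operatorname{Im}\xi\le\operatorname{Im}L\le\max_\Sigma\operatorname{Im}\xi . \tag{24}$$
The bound (19) passes to the limit. The inverse mappings and the solutions therefore converge with all derivatives, and $u_\sigma$ solves (1).

For $n\ge2$, the coefficient of $\nu_{n+1}$ in (21) is $-\rho$. So (2) and (20)–(22) express every $\nu_n$ through $u$ and its $x$ derivatives, and these expressions persist in the limit. At the origin, $d\nu=2\kappa^2\rho\,(1-\lambda^2)^{-2}d\sigma$. Thus $u_\sigma$ determines $\sigma$.

Finally, an $N$-soliton solution separates for large time into solitons of heights $c(a_j)-2\kappa^2$.$^{3)}$ A uniformly bounded sequence of multisolitons therefore comes from a single set $\mathcal M_a$. By compactness, its limit is some $u_\sigma$. The converse follows from density and from the bound (11), proved in §5. This establishes (I).

## §4. The inverse mapping in the complex domain

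Let $(x,t)\in\Omega$. Choose an open interval $J$ of length less than $\pi$ that contains $\pi\beta(\Sigma)$. Write $y=x+\Lambda$, with $\Lambda$ in the strip $S=\{\operatorname{Im}\Lambda\in J\}$. Since $k\,b(k)=\pi(1-k)$,
$$\operatorname{Im}\xi(k)=(1-k)\,\pi\beta(k)+k\operatorname{Im}\Lambda .$$
This is a convex combination, and $k\le a<1$. It therefore stays in a fixed compact subinterval of $J$.

By (24), the holomorphic map $\Lambda\mapsto L(x+\Lambda,t)$ sends $S$ into a narrower strip, at positive distance from the boundary of $S$. By the Schwarz–Pick lemma, it is a strict contraction in the hyperbolic metric of $S$. Its iterates converge geometrically to a unique fixed point $\Lambda(x,t)$, locally uniformly in $(x,t)$. Hence $y=x+\Lambda$ and $u=-L_t(y,t)$ are holomorphic in $\Omega$. For real $t$ and $0<\operatorname{Im}x<b$, shrinking $J$ gives $0\le\operatorname{Im}\Lambda\le\pi\operatorname{Im}x/b$, and therefore
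$$0<\operatorname{Im}y<\pi/a. \tag{25}$$

Because $\operatorname{Im}\Lambda$ is bounded, the convergence in (I) extends to compact subsets of the strip $|\operatorname{Im}x|<b$. It is thus enough to prove (10) for finite $N$.

We claim that *for real $t$ and for $y$ in (25), all eigenvalues $\lambda_j$ of $T$ lie in the upper half-plane.* For real $y$ the eigenvalues are simple, and they have positive derivatives by (16), because $e$ is cyclic. It remains to show that none of them becomes real in (25).

Suppose that $\det(s+T)=0$ with $s$ real. By (15), there is $w\ne0$ with
$$\bar w^\top\Gamma w+\sum_{a_j\neq|s|}\frac{s-a_j}{s+a_j}\,e^{-z_j}|w_j|^2=0 .$$
An index with $a_j=|s|$ does not contribute, since then $w_j=0$ or $(\Gamma w)_j=0$. Put $\eta=\operatorname{Im}y$ and $k=\min(|s|,a)$. Multiplying by $e^{ik\eta}$ and taking imaginary parts gives
$$\sin(k\eta)\,\bar w^\top\Gamma w+\sum_{a_j\ne|s|}\frac{s-a_j}{s+a_j}\,\sin\big((k-a_j)\eta\big)\,|e^{-z_j}|\,|w_j|^2=0 .$$
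All terms are nonnegative. The first is positive if $s\ne0$, and the sum is positive if $s=0$. This contradiction proves the claim.

Now consider
$$\Theta=\kappa^2\operatorname{tr}\big[\varphi(T)+2T(1-T^2)^{-1}\big].$$
By (16), $\Theta_y=2\kappa^2g^\top g$, so $\Theta_x=u$. By the claim, $\operatorname{Im}\Theta>0$ for $0<\operatorname{Im}x<b$. As a function of $\zeta=e^{\pi x/b}$, $\Theta$ is thus a Herglotz function that is real and analytic on the positive axis. Its integral representation gives
$$u=\zeta\Big(A+\int_{[0,\infty)}\frac{d\mu(s)}{(\zeta+s)^2}\Big),\qquad A\ge0,\quad\mu\ge0 .$$
The inequality $|\zeta+s|\ge(|\zeta|+s)\cos(\frac12\arg\zeta)$ yields (10), and (II) is proved.

We record a second consequence of the claim. For $\operatorname{Im}\lambda>0$,
$$\operatorname{Im}\varphi_s(\lambda)=\int_{|p|>s}\frac{\operatorname{Im}\lambda}{|p-\lambda|^2}\,dp .$$
By (15) and (23), $\sum_j\operatorname{Im}\varphi_s(\lambda_j)\le a\operatorname{Im}y$. Comparing $s=(1+a)/2$ with $s=1$, we find in (25) that
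$$\operatorname{Im}x\ge(1-a)\operatorname{Im}y+(1-a)\sum_j\frac{\operatorname{Im}\lambda_j}{(1+|\lambda_j|)^2}. \tag{26}$$

## §5. Sharp bounds for the solution and its derivatives

By (I), it suffices to prove (III) for finite $N$.

### Derivatives of low order

In terms of $\nu$, condition (7) for $(T,e)$ reads $\int(1-\lambda^2)^2(a^2-\lambda^2)^{-1}d\nu\le2\kappa^2\rho$. Eliminating $\rho$ by (20), we obtain
$$\int\frac{1-\lambda^2}{a^2-\lambda^2}\,d\nu\le c . \tag{27}$$
The integrand is convex and is at least $a^{-2}$. The measure $\nu$ has mass $u$ and mean $-u_x/u$. Hence $u\le a^2c=c-2\kappa^2$, and Jensen's inequality gives the second bound in (11). The soliton $U$ satisfies that bound with equality and takes all values in $(0,a^2c]$. This proves (12) for $n=0,1$.

By (20) and (22), $u_{xx}\ge-u^2/4\kappa^2$. Since $\lambda^2(a^2-\lambda^2)\le a^4/4$, (27) gives $u_{xx}\le\nu_2\le(a^2c)^2/8\kappa^2$. Thus $|u_{xx}|\le(a^2c)^2/4\kappa^2=|U''(0)|$, which is (12) for $n=2$.

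### Derivatives of high order

The idea is that a perturbation of $U$ of size $\varepsilon$ moves its branch points outward by a distance of order $\varepsilon$. For large $n$ this outweighs every other effect of the perturbation. Below, $C$ and $\gamma$ denote positive constants depending only on $a$.

We use the Hankel contour estimate of singularity analysis$^{12)}$ in the following form. Let $D$ be a disc $|x|<b+r$ slit along $\pm i[b,\infty)$. Let $V$ be holomorphic and $O(m)$ in $D$, and suppose that $V=\text{const}+O(m|x\mp ib|^p)$ near $\pm ib$, with $p>0$. Then, uniformly for real $x$ near $0$,
$$V^{(n)}(x)=O\big(m\,n!\,n^{-1-p}\,b^{-n}\big). \tag{28}$$

By (6), there is $A\ne0$ such that $U-A(b+ix)^{2/3}-\bar A(b-ix)^{2/3}$ satisfies these assumptions with $p=1$. For $0\le x\le2\pi b/n$, the $n$th derivative of $(b+ix)^{2/3}$ has modulus of order $n!\,n^{-5/3}b^{-n}$, and its argument turns through nearly $2\pi$. Hence, for large $n$,
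$$B_n:=\sup|U^{(n)}|\ge\gamma\,n!\,n^{-5/3}b^{-n}. \tag{29}$$

Two further inequalities are needed. First, (7) implies
$$\int\lambda^2d\sigma\le a^2\big(a^2-\sigma(\mathbb R)\big). \tag{30}$$
Second, for real $s$ and $0\le\eta\,|e(s)|\le\pi$, we have the Mandelstam–Tamm inequality$^{13)}$
$$|f(s+i\eta)|\ge f(s)\cos\big(\eta|e(s)|/2\big). \tag{31}$$
Indeed, by (4), (14) and (17), $f(s+i\eta)/f(s)$ is the characteristic function of a random variable with variance $|e(s)|^2/4$. After centering this variable, apply Jensen's inequality to $\cos\sqrt{\min(w,\pi^2)}$, which is a convex minorant of $\cos\sqrt w$.

Suppose now that no $n_0$ exists. After translations, there are multisolitons $u_l$ and integers $n_l\to\infty$ with
$$|\partial_x^{n_l}u_l(0,0)|>B_{n_l}. \tag{32}$$
We may assume that $\sigma_l\to\sigma$ in $\mathcal M_a$. From now on $t=0$.

*Step 1: the limit is the soliton $U$.* We first show that $\Lambda=\Lambda(i\eta)$ is bounded, uniformly for $0<\eta<b$ and for all multisolitons in $\mathcal M_a$. It is a fixed point of the self-map $L(i\eta+\cdot)$ of the strip $0<\operatorname{Im}\Lambda<\pi$. The hyperbolic distance in this strip satisfies
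$$\cosh \operatorname{dist}(\Lambda,\Lambda')=\frac{\cosh\operatorname{Re}(\Lambda-\Lambda')-\cos\operatorname{Im}\Lambda\,\cos\operatorname{Im}\Lambda'}{\sin\operatorname{Im}\Lambda\,\sin\operatorname{Im}\Lambda'} .$$
Put $s=\operatorname{Re}\Lambda$ and $\Lambda'=s+i\pi/2$. The Schwarz–Pick lemma gives
$$\cosh\big(s-\operatorname{Re}L(s+i\eta+i\pi/2)\big)\le2 .$$
By (24), $L_y$ is bounded on $|\operatorname{Im}y|\le\pi/a-\pi/2$. Hence $|s-L(s)|\le C$, and (19) gives $|s|\le C$.

For the limit solution, $y(i\eta)$ therefore has a limit point $y_*$ as $\eta\uparrow b$, with $0\le\operatorname{Im}y_*\le\pi/a$. The meromorphic function $f_1/f_2=e^{y-x}$ is finite and nonzero at $y_*$. So $x(y)$ is holomorphic there, and $x(y_*)=ib$.

Suppose that $f(y_*)\ne0$. By (18), $f_1f_2$ and $x_y$ are then nonzero at $y_*$. For large $l$, the local inverses continue $u_l$ to a fixed neighborhood of $ib$, and by symmetry to one of $-ib$. The $u_l$ are thus holomorphic and uniformly bounded in a disc of radius greater than $b$. Cauchy's estimate contradicts (29) and (32).

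Hence $f(y_*)=0$. By (31), $\operatorname{Im}y_*=\pi/a$ and $|e_l(\operatorname{Re}y_*)|\to a$. By (30), the spectral measures at $\operatorname{Re}y_*$ tend to $a^2\delta_0$, which is the measure of $U$. The limit is therefore a translate of $U$ with a branch point at $x(y_*)=ib$. So it is $U$ itself.

*Step 2: size of the perturbation.* The functions $|e_l(y)|^2$ converge with all derivatives to $a^2\operatorname{sech}^2(ay/2)$. Each has a nondegenerate maximum at a point tending to $0$, and we move the origin there. The point in (32) becomes some $x_l\to0$. We drop the index $l$.

By (16), we now have $\int\lambda\,d\sigma=0$. Put $\varepsilon=a^2-\sigma(\mathbb R)$, which tends to $0$. It is positive, since otherwise $u=U$.

In the Jacobi matrix of $T_0$, the first diagonal entry is zero. By (30), the first off-diagonal entry $\omega$ satisfies $\omega^2=O(\varepsilon)$. The determinant (8) is holomorphic in $\omega$ and $\varepsilon$, with uniform bounds, and it is even in $\omega$. At $\omega=\varepsilon=0$ it is the determinant of $U$. Consequently $f,f_1,f_2$ and their derivatives differ from those of $U$ by $O(\varepsilon)$ on compact sets.

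In particular, $f=\cosh(ay/2)+O(\varepsilon)$ has a simple zero $y_0=i\pi/a+O(\varepsilon)$, near which $f_1f_2\ne0$. Write
$$\operatorname{Im}y_0=\pi/a+d,\qquad x_0=x(y_0)=\alpha+i(b+\delta),$$
where $d,\alpha,\delta$ are real and $O(\varepsilon)$.

*Step 3: displacement of the branch point.* Since $|e(\operatorname{Re}y_0)|^2\le a^2-\varepsilon$, (31) gives $d\ge\gamma\varepsilon$. Consider the point $y_1=y_0-id$ on the boundary of (25). There, by (17),
$$|f|\ge\gamma d,\qquad \sum_j\operatorname{Im}\lambda_j=2\operatorname{Im}\frac{f_y}{f}=\frac2d+O(1).$$
For large complex $s$, we have $\Delta(\xi+\varphi_s)=f+O(1/|s|)$. By (14) and (15), every eigenvalue of $T(y_1)$ therefore satisfies $|\lambda_j|\le C/d$.

Letting $y\to y_1$ in (26), we obtain $\operatorname{Im}x(y_1)\ge b+\gamma d$. By (18), $x_y$ has a double zero at $y_0$, so $x_0-x(y_1)=O(d^3)$. Hence
$$\delta\ge\gamma\varepsilon . \tag{33}$$

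*Step 4: comparison with $U$.* Near $y_0$, define a local coordinate $w$ by $w^3=i(x(y)-x_0)$. We choose the root that is close to positive just below $y_0$. Then $u=G(w)$ in a fixed disc. By Step 2, $G$ differs by $O(\varepsilon)$ from the corresponding function for $U$. Moreover, $G'(0)=0$, because $u_y=\partial_t(f^2/f_1f_2)$ vanishes at $y_0$.

Thus $u(x)=G\big((i(x-x_0))^{1/3}\big)$ continues $u$ to a fixed disc around $x_0$, slit along the upward vertical ray. On compact subsets of $|\operatorname{Im}x|<b$, Step 2 and the inverse function theorem give $u-U=O(\varepsilon)$. It follows that
$$V(x)=u\big(\alpha+(1+\delta/b)x\big)-U(x)$$
satisfies the assumptions of (28) with $m=\varepsilon$ and $p=2/3$. By (28), (29) and (33), for real $x$ near $0$,
$$|u^{(n)}(x)|\le\frac{(1+C\varepsilon)B_n}{(1+\delta/b)^n}\le\frac{1+C\varepsilon}{1+n\gamma\varepsilon/b}\,B_n .$$
The right-hand side is at most $B_n$ once $n\ge Cb/\gamma$. This contradicts (32) and completes the proof of (III).

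## §6. Asymptotic behavior and optimality of the domain

Fix an $N$-soliton solution and an index $j$, and write $c_j=c(a_j)$, $b_j=b(a_j)$. Let $\operatorname{Re}t\to+\infty$ or $-\infty$, with $z_j$ and $\operatorname{Im}t$ bounded. The real parts of all other phases then tend to $\pm\infty$. As in ref. 3), two terms dominate in (4). With $z=z_j+\text{const}$ and a real constant $x_j$, we obtain
$$x-c_jt-x_j\to X(z),\qquad u\to Y(z). \tag{34}$$
Here $X$ and $Y$ are the two functions of $z$ in (6), with $a=a_j$. The limiting factors $1+e^{z\pm\varphi(a_j)}$ have no zeros on the segment $[0,i\pi]$. The convergence is therefore uniform in a complex neighborhood of that segment.

Let $\eta,\tau$ be real numbers with $\eta-c_j\tau=b_j$. Suppose that, for a sequence $t_0\to\pm\infty$, the functions
$$\tilde u(\zeta)=u(x_j+c_jt_0+\eta\zeta,\ t_0+\tau\zeta)$$
are holomorphic in a fixed neighborhood of $[0,i]$.

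On this complex line, the first relation in (34) reads $b_j\zeta=X(z)+o(1)$. The error is holomorphic in $z$ and $\zeta$, and is uniformly small for bounded $\zeta$. Near $[0,i\pi]$, the equation thus has a holomorphic solution $\zeta=Z(z)$, which is real for real $z$ and tends to $X(z)/b_j$. By analytic continuation from real $z$, the second relation in (34) gives $\tilde u(Z(z))\to Y(z)$.

Now count zeros, with multiplicity, in a small disc around $i\pi$. Since $X'$ has a double zero there, $Z'$ has two zeros for large $|t_0|$. Since $Y'$ has a simple zero, $\tilde u'(Z)Z'$ has exactly one. This is a contradiction.

A tube as in (IV) that contained a point with $|\beta(a_j)|\ge1$ would supply such a line, by convexity and complex conjugation. This proves the first part of (IV). Taking $j=1$ and $\tau=0$ shows that the half-width of the strip of $u(\cdot,t)$ has upper limit at most $b(a_1)$ as $t\to\pm\infty$. By (II), it is never less than $b(a_1)$. This proves the second part.

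## §7. Discussion

The two-determinant representation holds on the whole closure of the multisoliton solutions with bounded speeds, which includes the soliton gases of ref. 9). The sector property (23) is what makes the estimates independent of $N$. The real displacement $x-y$ can grow with the number of solitons, but its imaginary part never exceeds that of a single phase. As a result, no collision produces a narrower strip of analyticity than the fastest soliton has on its own.

Some questions remain open. We have not proved (12) for $3\le n<n_0$, and the compactness argument gives no value for $n_0$. For these finitely many orders, (10) and Cauchy's estimate give (12) up to a factor depending only on $a$. We expect that the factor can be removed.

The exact tube of analyticity is also unknown in the directions where $\operatorname{Im}x/\operatorname{Im}t$ lies strictly between the smallest and the largest speed. Finally, it would be interesting to find a counterpart of (23) for the Degasperis–Procesi equation, whose multisoliton solutions have a similar parametric form.
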